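\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}

\title{Mixed volume preserving curvature flows\\ of arbitrary convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study convex hypersurfaces moving by any positive power of the $m^{\text{th}}$ mean curvature, with a global term which fixes any one of the quermassintegrals. Starting from an arbitrary convex body, the flow becomes smooth and uniformly convex in finite time and converges exponentially to a round sphere. The constants depend on the initial body only through its inradius and outer radius. When the volume is fixed, the solution is unique. The results extend to a large class of inverse concave speeds of any positive degree.
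\end{abstract}

\section{Introduction and main results}

Let $n\ge2$ and let $X_0:M\to\R^{n+1}$ parametrize the boundary of a convex body $\Omega_0$, that is, of a compact convex set with interior points. We look for hypersurfaces $M_t=X(M,t)=\partial\Omega_t$ which solve
\begin{equation}\label{flow}
\frac{\partial X}{\partial t}=\big(h(t)-\sigma\big)N,\qquad X(\cdot,0)=X_0 .
\end{equation}
In this equation
\begin{itemize}
\item $N$ is the outer unit normal;
\item the speed $\sigma$ depends symmetrically on the principal curvatures $k_1,\dots,k_n$;
\item for a fixed $j\in\{0,\dots,n\}$, the global term is
\[
h(t)=\int_{M_t}\sigma H_j\,d\mu_t\Big/\int_{M_t}H_j\,d\mu_t ,
\]
where $H_j=\binom nj^{-1}\sum_{i_1<\dots<i_j}k_{i_1}\cdots k_{i_j}$ and $H_0=1$.
\end{itemize}
This choice of $h$ fixes the quermassintegral $W_j(\Omega_t)$. Up to constant factors, $W_0$ is the volume, $W_1$ the surface area and $W_n$ the mean width.

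By a \emph{smooth solution} we always mean one which is uniformly convex, i.e.\ has $k_i>0$ everywhere. A family of convex bodies $(\Omega_t)_{t\ge0}$ is a \emph{generalized solution} if there are smooth solutions $\Omega^\nu_t$ such that $\Omega_t^\nu\to\Omega_t$ in the Hausdorff distance for every $t\ge0$. We write $u(\cdot,t)$ for the support function of $\Omega_t$.

\begin{theorem}\label{main}
Let $\sigma=H_m^\beta$ with $m\in\{1,\dots,n\}$ and $\beta>0$, and let $j\in\{0,\dots,n\}$. Let $\Omega_0$ be any convex body, with inradius at least $\rho$ and outer radius at most $D$.
\begin{itemize}
\item[\rm(a)] If $M_0$ is smooth and uniformly convex, then \eqref{flow} has a unique smooth solution. It exists for all $t\ge 0$ and converges exponentially in $C^\infty$ to a round sphere with the same $W_j$ as $M_0$.
\item[\rm(b)] There is always a generalized solution starting from $\Omega_0$. If $j=0$, it is unique and depends continuously on $\Omega_0$. In the situation of {\rm(a)} it is unique for every $j$.
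\item[\rm(c)] There are positive constants $T,\gamma,C,C_l$, depending only on $n,j,\sigma,\rho,D$ (and on $l$ in the case of $C_l$), such that every generalized solution starting from $\Omega_0$ is a smooth solution for $t\ge T$, with
\[
C^{-1}\le k_i\le C,\qquad \|u(\cdot,t)-u_\infty\|_{C^l(S^n)}\le C_l\exp(-\gamma t)\quad(l\ge0).
\]
Here $u_\infty$ is the support function of a ball with the same $W_j$ as $\Omega_0$.
\end{itemize}
\end{theorem}

The waiting time in (c) cannot be avoided in general, since flat sides may persist (Remark \ref{flat}).

The proof uses only the following properties of $\sigma$ on the positive cone $\Gamma_+\subset\R^n$. The variables $k_i$ are not ordered.
\begin{itemize}
\item[(S1)] $\sigma$ is smooth, positive, symmetric and homogeneous of degree $\alpha>0$, with $\sigma(1,\dots,1)=1$ and $\partial\sigma/\partial k_i>0$.
\item[(S2)] $\Phi(r):=\sigma(1/r_1,\dots,1/r_n)$ is convex on $\Gamma_+$ and tends to $+\infty$ at every point of $\partial\Gamma_+$.
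\item[(S3)] For each $\Lambda>1$, the derivative $\partial\sigma/\partial k_1$ has a positive lower bound on the set where both $\sigma$ and $k_1$ lie in $[1/\Lambda,\Lambda]$.
\end{itemize}

\begin{theorem}\label{general}
Parts {\rm(a)} and {\rm(b)} of Theorem \ref{main} hold for every speed satisfying {\rm(S1)} and {\rm(S2)}. Part {\rm(c)} holds if {\rm(S3)} is satisfied as well.
\end{theorem}

Condition (S2) says that $\sigma^{1/\alpha}$ is inverse concave and that its dual function vanishes on $\partial\Gamma_+$. For flows without a global term and $\alpha\ne1$, this vanishing is essentially necessary for smoothness to be preserved \cite{AMZ}. We leave open whether (S3) can be dropped from (c), and whether uniqueness holds for all convex bodies when $j\ge1$.

Convergence to a sphere was first proved by Huisken \cite{Hu} for the volume preserving mean curvature flow. McCoy \cite{Mc04,Mc05,Mc17} treated every $j$ for large classes of speeds of degree one. For higher degree, Cabezas-Rivas and Sinestrari \cite{CS} proved (a) when $\sigma=H_m^\beta$, $\beta>1/m$, $j=0$, and the curvatures of $M_0$ are sufficiently pinched. Their theorem was extended to other speeds and other $j$ in \cite{Guo,Mc17}, still with a pinching hypothesis.

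Pinching was removed by Sinestrari \cite{Si} for powers of the mean curvature. After work of Bertini and Sinestrari \cite{BS1}, Andrews and Wei \cite{AW} removed it for all the speeds $H_m^\beta$, and theirs is the result closest to ours. It concerns smooth uniformly convex data and constraints involving $W_0$ and $W_m$, for which an isoperimetric ratio is monotone. They also treat nonhomogeneous functions of $H_m$, and volume preserving flows by uniformly monotone speeds. To our knowledge, (a) is new when $j\notin\{0,m\}$ and $m\beta\ne1$, and for general speeds in Theorem \ref{general} it is new even when $j=0$. For nonsmooth data, we know of earlier work on constrained flows only for speeds of mean curvature type, such as \cite{BCCN,KK}. Flows without a global term are studied in \cite{AMZ}.

In our setting no pinching estimate or monotone isoperimetric ratio is available. We first show that Alexandrov reflection alone prevents collapse, whichever $W_j$ is fixed. Reflection was applied to flows of this kind by Chow and Gulliver \cite{CG} and by McCoy \cite{Mc04}. Tso's method \cite{Tso} then bounds the speed.

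The main step is a lower bound for the principal curvatures which does not deteriorate in time and eventually forgets the initial curvatures. It comes from a maximum principle for the distance between one point of $M_t$ and the tangent plane at another. Related two-point functions appear in the noncollapsing estimates of Andrews \cite{An} and Andrews and Langford \cite{AL} for speeds of degree one. We move the two points as mirror images, following an idea of Andrews and Clutterbuck \cite{AC}. The barrier carries the support function as a weight, to exploit the fact that flat regions move outwards; a weight of this kind bounds the speed from below in \cite{BS2}.

Once the equation is uniformly parabolic, reflection and the strong maximum principle give convergence, as for the uniformly monotone speeds in \cite{AW}. Uniqueness follows from a comparison with dilated solutions.

\section{Preliminaries}

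From now on $\sigma$ satisfies (S1) and (S2). Condition (S3) is assumed only where stated. A constant is \emph{universal} if it depends only on $n,j,\sigma,\rho,D$. We denote by $B(p,r)$ a closed ball, and by $g$ and $\nabla$ the metric and connection of the unit sphere $S^n$.

\subsection{Basic properties of the speed}

\begin{lemma}\label{examples}
The speeds $H_m^\beta$ and $(\frac1n\sum k_i^p)^\beta$, with $\beta,p>0$, satisfy {\rm(S1)--(S3)}.
\end{lemma}

\begin{proof}
Condition (S1) and the behaviour of $\Phi$ at $\partial\Gamma_+$ are clear. In both cases $\Phi$ is a positive power of a sum of log-convex functions, so it is convex. Condition (S3) is immediate for the second family, which contains $H_1^\beta$.

For $m\ge2$ write $\binom nmH_m=k_1s_{m-1}+s_m$, where $s_i$ is the $i$-th elementary symmetric polynomial of $k_2,\dots,k_n$. Maclaurin's inequality gives $s_m\le Cs_{m-1}^{m/(m-1)}$. On the set in (S3), $H_m$ lies between positive constants and $k_1\le\Lambda$. Hence $s_{m-1}=\binom nm\partial H_m/\partial k_1$ has a positive lower bound there.
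\end{proof}

It is therefore enough to prove Theorem \ref{general}. We regard $\Phi$ also as a function of positive definite matrices, through their eigenvalues. It is again smooth and convex (see \cite[\S2]{AMZ}). At a matrix $\tau$ we set
\[
a=-D\Phi(\tau)>0,\qquad\text{so that}\qquad a\cdot\tau=\alpha\Phi(\tau).
\]
An orthonormal basis which diagonalizes $\tau$ also diagonalizes $a$. For a second positive definite matrix $\tau^*$, convexity gives
\begin{equation}\label{gap}
\E(\tau,\tau^*):=\Phi(\tau^*)-\Phi(\tau)+a\cdot(\tau^*-\tau)=\Phi(\tau^*)-(1+\alpha)\Phi(\tau)+a\cdot\tau^*\ge0 .
\end{equation}

\begin{lemma}\label{alg}
\begin{itemize}
\item[\rm(a)] $(1+\alpha)\Phi(\tau)-c\tr a\le c^{-\alpha}$ for all $c>0$. In particular $\tr a\ge\alpha\Phi(\tau)^{1+1/\alpha}$.
\item[\rm(b)] $\E(\tau,\tau^*)+\xi\,a(v,v)\ge\Phi(\tau^*)-\Phi(\tau^*+\xi\, v\otimes v)$ for all $\xi\ge0$ and all vectors $v$.
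\item[\rm(c)] The positive definite matrices with $\|\tau\|\le C$ and $\Phi(\tau)\le\Lambda$ form a compact set.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), apply \eqref{gap} with $\tau^*=c\,\mathrm{Id}$, and then take $c=\Phi(\tau)^{-1/\alpha}$. Part (b) is the inequality $\E(\tau,\tau^*+\xi v\otimes v)\ge0$. Part (c) follows from (S2).
\end{proof}

The next lemma is the only place where (S3) enters.

\begin{lemma}\label{gain}
Assume {\rm(S3)}. Given positive $\sigma_0,\Lambda,r_0$, there are $\xi,c>0$ with the following property. If $e_1$ is a unit eigenvector of $\tau$ and
\[
\Phi(\tau)\ge\sigma_0,\qquad\Phi(\tau^*)\le\Lambda,\qquad\tau^*(e_1,e_1)\le r_0,
\]
then $\E(\tau,\tau^*)+\xi\,a(e_1,e_1)\ge c$.
\end{lemma}

\begin{proof}
Complete $e_1$ to an orthonormal eigenbasis of $\tau$. The diagonal part of $\tau^*$ is the average of its conjugates by diagonal matrices with entries $\pm1$. Passing to the diagonal part thus does not increase $\Phi(\tau^*)$, and it leaves $a\cdot\tau^*$ unchanged. So we may assume $\tau^*=\operatorname{diag}(r_1,\dots,r_n)$.

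The inequality $\E(\tau,\tau^*/2)\ge0$ reads $a\cdot\tau^*\ge2(1+\alpha)\Phi(\tau)-2^{1+\alpha}\Phi(\tau^*)$. Hence $\E(\tau,\tau^*)\ge\sigma_0-2^{1+\alpha}\Phi(\tau^*)$, and we are done unless $\Phi(\tau^*)\ge\sigma_1:=2^{-2-\alpha}\sigma_0$.

In that case put $f(r)=\Phi(r,r_2,\dots,r_n)$ and $\xi=r_0+1$. Since $f$ decreases, Lemma \ref{alg}(b) gives
\[
\E(\tau,\tau^*)+\xi\,a(e_1,e_1)\ge f(r_1)-f(r_0+1).
\]
If $f(r_0+1)\le\sigma_1/2$, this is at least $\sigma_1/2$. Otherwise $\sigma_1/2\le f\le\Lambda$ on $[r_0,r_0+1]$, and (S3) bounds $-f'=r^{-2}\partial\sigma/\partial k_1$ from below on that interval.
\end{proof}

\subsection{Some facts about convex bodies}

The following can be found in \cite[Chapters 4, 5, 7]{Sch}. For $0\le j\le n$, the functional $W_j$ is translation invariant, continuous and increasing on compact convex sets. It is a multiple of the mean volume of the $(n+1-j)$-dimensional projections. Therefore
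\begin{equation}\label{strict}
W_j(\Omega')<W_j(\Omega)\quad\text{if $\Omega'\subsetneq\Omega$ and $\Omega$ has interior points.}
\end{equation}

Let $S_\Omega$ be the area measure of order $n-j$ of a convex body $\Omega$. It is a nonzero finite measure on $S^n$ and is weakly continuous in $\Omega$. A boundary point is \emph{regular} if it has only one outer unit normal. For $j=0$, $S_\Omega$ is the image under the Gauss map of the surface measure on the regular points. The Alexandrov--Fenchel inequalities give, for the support functions of two convex bodies,
\begin{equation}\label{AF}
W_j(\Omega)=W_j(\widetilde\Omega)\quad\Longrightarrow\quad\int_{S^n}(u-\tilde u)\,dS_{\widetilde\Omega}\ge0 .
\end{equation}

\subsection{H\"older estimates for concave equations}

We use Krylov's interior estimate; see \cite[\S5.5]{Kr} or \cite[Chapter XIV]{Li}.

\begin{theorem}\label{krylov}
Let $v$ be a smooth solution of $v_t=F(D^2v,Dv,v,x,t)$ in a parabolic cylinder, with $v,Dv,D^2v,v_t$ bounded. Suppose that $F$ is uniformly elliptic and concave in $D^2v$. Suppose also that its first derivatives, and its second derivatives not involving $t$, are bounded on bounded sets. Then $D^2v$ and $v_t$ satisfy a H\"older estimate in every smaller cylinder. The exponent and the constant depend only on $n$, the two cylinders, the ellipticity constants and the stated bounds.
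\end{theorem}

\section{Short time existence and evolution equations}

For a function $v$ on $S^n$ put $\tau[v]=\nabla^2v+vg$. If $M_t$ is smooth and uniformly convex, its point with normal $z$ is $Y(z,t)=uz+\nabla u$. Moreover $dY=\tau:=\tau[u]$, and the eigenvalues of $\tau$ are the $1/k_i$. Up to reparametrization, \eqref{flow} is equivalent to
\begin{equation}\label{scalar}
u_t=h(t)-\Phi(\tau[u])
\end{equation}
(see \cite[\S2]{AW}). The equation is parabolic by (S1). Smooth uniformly convex data therefore have a unique smooth solution on a maximal interval $[0,T_{\max})$; the global term is handled in \cite[\S7]{Mc05}, see also \cite[\S3]{CS}. Along this solution
\[
\frac d{dt}W_j(\Omega_t)=\frac{n+1-j}{n+1}\int_{M_t}(h-\sigma)H_j\,d\mu_t=0,\qquad 0<h\le\max_{M_t}\sigma .
\]
Until Section \ref{weak} all solutions are smooth. We view $\sigma=\Phi(\tau)$ as a function on $S^n$ and set $P=\partial_t-a^{ik}\nabla_i\nabla_k$.

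\begin{lemma}\label{evol}
Along \eqref{scalar} we have
\begin{align*}
Pu&=h-(1+\alpha)\sigma+u\tr a,& P\sigma&=(\sigma-h)\tr a,\\
Pz&=z\tr a,& PY&=\big(h+(\alpha-1)\sigma\big)z .
\end{align*}
\end{lemma}

\begin{proof}
The first three formulae follow from $a\cdot\tau=\alpha\sigma$, from $\sigma_t=-a\cdot\tau[h-\sigma]$ and from $\nabla^2z=-zg$. For the last, $Y_t=(h-\sigma)z-\nabla\sigma$. Since $\nabla\tau$ is totally symmetric, $a^{ik}\nabla_i\nabla_kY=-\nabla\sigma-\alpha\sigma z$.
\end{proof}

If $u$ and $u+w$ both solve \eqref{scalar} with the same function $h$, then
\begin{equation}\label{linear}
w_t=\bar a\cdot\tau[w],\qquad\bar a=-\int_0^1D\Phi(\tau[u+\theta w])\,d\theta>0 .
\end{equation}

\section{The reflection estimate and its consequences}

For a unit vector $e$ write $z^*=z-2\ip ze e$ and $u^*(z,t)=u(z^*,t)$. Let $S^+_e=\{z\in S^n:\ip ze>0\}$ and
\[
\lambda(e,t)=\sup_{z\in S^+_e}\frac{u(z,t)-u^*(z,t)}{2\ip ze}.
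\]
Subadditivity of the support function gives $\lambda(e,t)\le u(e,t)$. Part (a) of the next lemma is the reflection principle of \cite{CG}.

\begin{lemma}\label{refl}
\begin{itemize}
\item[\rm(a)] $\lambda(e,t)$ is nonincreasing in $t$.
\item[\rm(b)] If $x\in\Omega_t$ and $|x'-p|\le|x-p|$ for all $p\in\Omega_0$, then $x'\in\Omega_t$.
\item[\rm(c)] There is a point $p_*$ with $\ip{p_*}e\le\lambda(e,t)$ for all $e$ and $t$. In particular $p_*\in\Omega_t$ for all $t$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $w=u^*-u+2\lambda(e,t_0)\ip ze$ solves \eqref{linear}, vanishes on $\partial S^+_e$, and is nonnegative on $S_e^+$ at time $t_0$. It stays nonnegative by the maximum principle.

(b) Let $x'\neq x$, $e=(x-x')/|x-x'|$ and $\lambda=\ip{x+x'}e/2$. The hypothesis says that $\lambda\ge u(e,0)$, so $\lambda\ge\lambda(e,t)$. For $\ip ze\ge0$ we obtain
\[
\ip{x'}z\le\ip xz\le u(z,t),\qquad\ip{x'}{z^*}=\ip xz-2\lambda\ip ze\le u(z^*,t).
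\]
Hence $x'\in\Omega_t$.

(c) The sets $Q_t=\{p:\ip pe\le\lambda(e,t)\text{ for all }e\}\subset\Omega_t$ are compact and decrease with $t$. It suffices to show that they are nonempty. The Steiner point $p=\frac{n+1}{|S^n|}\int uz\,dz$ belongs to $Q_t$, because
\[
\ip pe=\frac{n+1}{|S^n|}\int_{S^+_e}(u-u^*)\ip ze\,dz\le\lambda(e,t)\,\frac{n+1}{|S^n|}\int_{S_e^+}2\ip ze^2dz=\lambda(e,t).\qedhere
\]
\end{proof}

\begin{proposition}\label{radii}
If $\Omega_0\subset B(0,D)$, then $\Omega_t\subset B(0,3D)$ for all $t$. The inradius of $\Omega_t$ is at least a universal constant $\rho_1>0$.
\end{proposition}

\begin{proof}
If $x\in\Omega_t$ and $|x|>2D$, Lemma \ref{refl}(b) gives $B(0,|x|-2D)\subset\Omega_t$. Since $W_j(\Omega_t)\le W_j(B(0,D))$, we get $|x|\le3D$.

Next let $x\in\Omega_t$ have distance $d>0$ from $\Omega_0$, and let $x_0\in\Omega_0$ be the nearest point. For $p\in\Omega_0$ we have $|x-p|^2\ge|x_0-p|^2+d^2$, so $|x-p|-|x_0-p|\ge d^2/(6D)$. By Lemma \ref{refl}(b),
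\begin{equation}\label{ball}
B\big(x_0,d^2/(6D)\big)\subset\Omega_t .
\end{equation}

Suppose that no $\rho_1$ exists. Then there are solutions with initial bodies in $B(0,D)$ of inradius at least $\rho$, and times $t_\nu$, such that the inradius of $\Omega^\nu_{t_\nu}$ tends to zero. Along a subsequence, $\Omega^\nu_0\to\Omega$ and $\Omega^\nu_{t_\nu}\to\Omega'$. By \eqref{ball}, $\Omega'\subset\Omega$. Now $\Omega$ has interior points, $\Omega'$ has none, and $W_j(\Omega')=W_j(\Omega)$. This contradicts \eqref{strict}.
\end{proof}

\section{Upper bound for the speed}

\begin{proposition}\label{speed}
There is a universal $C$ such that
\[
\sigma,\ h\le\bar\sigma(t):=C\big(1+t^{-\alpha/(1+\alpha)}\big),\qquad0<t<T_{\max}.
\]
\end{proposition}

\begin{proof}
We follow Tso \cite{Tso}. Fix $t_0$ and put the origin at the centre of an inball of $\Omega_{t_0}$. At a positive spatial minimum of $u$ we have $\tau\ge ug$, hence $u_t\ge-u^{-\alpha}$. Thus $u\ge\rho_1/2$ for $t_0\le t\le t_0+\theta$, as long as the solution exists, with $\theta>0$ universal.

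Let $c=\rho_1/4$ and $f=\sigma/(u-c)$, and note that $c\le u-c\le6D$. At a spatial maximum of $f$, Lemmas \ref{evol} and \ref{alg}(a) give
\begin{align*}
(u-c)f_t&\le P\sigma-fPu\le f\big((1+\alpha)\sigma-c\tr a\big)\\
&\le f\Big((c/2)^{-\alpha}-\frac{c\alpha}2(cf)^{1+1/\alpha}\Big).
\end{align*}
So $(\max f)'\le-c'(\max f)^{2+1/\alpha}$ whenever $\max f\ge C'$, with $c',C'>0$ universal. It follows that $\sigma\le C(1+(t-t_0)^{-\alpha/(1+\alpha)})$ for $t_0<t\le t_0+\theta$. Given $t$, take $t_0=\max\{0,t-\theta\}$.
\end{proof}

\section{The two-point estimate}\label{twopoint}

In Sections \ref{twopoint}--\ref{conv} the origin is the point $p_*$ of Lemma \ref{refl}. With $R=6D$ we then have
\[
0\le u\le R,\qquad|\nabla u|\le R,\qquad\operatorname{diam}\Omega_t\le R .
\]
For $z,y\in S^n$ define
\[
Z(z,y,t)=\ip{Y(y,t)-Y(z,t)}y=u(y,t)-\ip{Y(z,t)}y,\qquad s=\tfrac12|z-y| .
\]
Thus $2s^2=1-\ip zy$. Since $\ip{Y(y)-Y(z)}z\le0$, we have
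\begin{equation}\label{trivial}
0\le Z\le2Rs .
\end{equation}
If $y(\theta)$ is a unit speed great circle starting at $z$, then $Z''+Z=\tau(y',y')$ and $Z(0)=Z'(0)=0$. Comparing with $c(1-\cos\theta)$ on $[0,\pi]$, we find at each time
\begin{equation}\label{equiv}
\tau\le cg\ \text{ on }S^n\quad\Longleftrightarrow\quad Z\le2cs^2\ \text{ on }S^n\times S^n .
\end{equation}

\subsection{Analysis of a contact point}

Let $\bar u(t)$ be the mean of $u$ over $S^n$, and set
\[
b=R^{-\alpha},\qquad A=2^{3+1/\alpha}R,\qquad\psi=u-\bar u+A+R,\qquad q(s)=s^2-\tfrac12s^3 .
\]
Then $A\le\psi\le2A$. By convexity, $\sigma\ge\Phi(\bar ug)+D\Phi(\bar ug)\cdot(\tau-\bar ug)$. The last term has mean zero, since $D\Phi(\bar ug)$ is a multiple of $g$. As $h-\bar u'$ is the mean of $\sigma$ over $S^n$, we obtain
\begin{equation}\label{hlow}
h-\bar u'\ge\bar u^{-\alpha}\ge b .
\end{equation}

We work on a time interval on which $\sigma\le\Lambda$, and put
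\[
K_0(\Lambda)=\max\Big\{1,\ \frac2A,\ \frac{8}{3b}\big(2(1+\alpha)\Lambda+1\big)\Big\}.
\]
Our barriers have the form
\begin{equation}\label{barrier}
\varphi=\omega\,\psi(y,t)+L(t)s+\eps(t)^2,\qquad\omega=Kq(s)+\delta L(t)s .
\end{equation}
Here $K\ge K_0(\Lambda)$ and $0\le\delta\le1/(2A)$ are constants, while $0\le L\le2R$ and $\eps\ge0$ are smooth functions of $t$. The derivatives $\varphi_s,\varphi_{ss}$ are taken with $\psi$ held fixed.

We call $(z,y,t)$, with $z\ne y$, a \emph{contact point} if $Z=\varphi$ there and $Z\le\varphi$ on $S^n\times S^n\times[t',t]$ for some $t'<t$. At such a point let $e=(z-y)/|z-y|$, so that $y=z^*$ and $s=\ip ze$. We use the notation
\[
e^\top=e-sz,\qquad e_1=e^\top/|e^\top|,\qquad\tau^*=\tau[u^*],\qquad a_1=a(e_1,e_1),\qquad\E=\E(\tau,\tau^*).
\]
The quantities $\tau,\tau^*,a,\sigma$ are evaluated at $(z,t)$. Note that $\tau^*$ is the pull-back of $\tau(y,t)$ by the reflection, so $\Phi(\tau^*)\le\Lambda$.

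\begin{lemma}\label{contact}
At a contact point $s\le1/2$, the vector $e_1$ is an eigenvector of $\tau$, and
\begin{equation}\label{key}
\frac\E2+\Big(s+\frac L{2s}\Big)a_1+s^2\le\delta Ls\big((1+\alpha)\sigma-b\big)+2|L'|s+2\eps|\eps'|+\eps^2\tr a .
\end{equation}
Moreover, there is $C_*=C_*(\alpha,R,K)$ such that
\begin{itemize}
\item[\rm(i)] $\tau^*(e_1,e_1)\le C_*$;
\item[\rm(ii)] if $L\equiv0$, then $\tau^*\le C_*g$ and $\eps\le C_*s$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{trivial}, $\frac12KAs^2\le A\omega\le\varphi\le2Rs$. As $K\ge1$ and $A\ge8R$, this gives $s\le1/2$ and $\omega\le1/2$. We now use three different variations of the pair $(z,y)$.

\emph{Step 1: moving $z$ alone.} With $y$ fixed, $\nabla_zZ=2s\,\tau e^\top$ and $\nabla_zs=e^\top/2$. Hence
\begin{equation}\label{eigen}
\tau e^\top=\frac{\varphi_s}{4s}\,e^\top .
\end{equation}
So $e_1$ is an eigenvector of $\tau$, and therefore also of $a$.

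\emph{Step 2: moving $z$ and $y$ as mirror images.} Keep $e$ fixed and restrict $Z$ and $\varphi$ to the pairs $(z,z^*)$. They become functions of $(z,t)$, with $s=\ip ze$ and
\[
Z=u^*-u+2s\ip Ye .
\]
We have $\nabla s=e^\top$, $|e^\top|^2=1-s^2$, $\nabla\ip Ye=\tau e^\top$ and $Ps=s\tr a$. Since $u^*$ also solves \eqref{scalar}, the definition of $\E$ gives
\[
P(u^*-u)=(u^*-u)\tr a-\E .
\]
By Lemma \ref{evol} and \eqref{eigen}, at the contact point
\[
PZ=Z\tr a-\E+2s^2\big(h+(\alpha-1)\sigma\big)-a_1(1-s^2)\frac{\varphi_s}s .
\]
The function $\psi^*=\psi(z^*,t)$ satisfies, by \eqref{hlow} and $u^*\ge0$,
\[
P\psi^*=h-\bar u'-(1+\alpha)\sigma+u^*\tr a-\E\ge b-(1+\alpha)\sigma-\E .
\]
Finally,
\begin{align*}
P\varphi={}&\omega P\psi^*+L's(1+\delta\psi^*)+2\eps\eps'+s\varphi_s\tr a\\
&-a_1(1-s^2)\varphi_{ss}-2a_1\omega_s\ip{e^\top}{\nabla u^*}.
\end{align*}
At the contact point $P\varphi\le PZ$. Using $Z=\varphi$, $h\le\Lambda$ and $\delta\psi^*\le1$, we get
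\begin{multline}\label{master}
(1-\omega)\E+Ga_1+(s\varphi_s-\varphi)\tr a+\omega\big(b-(1+\alpha)\sigma\big)\\
\le2(1+\alpha)\Lambda s^2+2|L'|s+2\eps|\eps'|,
\end{multline}
where $G=(1-s^2)(\varphi_s/s-\varphi_{ss})-2\omega_s\ip{e^\top}{\nabla u^*}$.

From \eqref{barrier} we compute
\[
\frac{\varphi_s}s-\varphi_{ss}=\frac32K\psi^*s+(1+\delta\psi^*)\frac Ls,\qquad0\le\omega_s\le2Ks+\delta L .
\]
Since $s\le1/2$, $A\ge8R$ and $KA\ge2$, it follows that
\[
G\ge\frac98KAs+\frac34(1+\delta A)\frac Ls-4RKs-2R\delta L\ge s+\frac L{2s}.
\]
Also $s\varphi_s-\varphi=K\psi^*(s^2-s^3)-\eps^2\ge\frac12KAq-\eps^2$. By Lemma \ref{alg}(a), together with $(A/2)^{-\alpha}\le b/2$ and $q\ge\frac34s^2$,
\[
Kq\Big(\frac A2\tr a+b-(1+\alpha)\sigma\Big)\ge\frac38Kbs^2\ge\big(2(1+\alpha)\Lambda+1\big)s^2 .
\]
Inserting these three bounds into \eqref{master} proves \eqref{key}.

\emph{Step 3: moving $y$ alone.} Now all derivatives are taken in $y$, with $z$ fixed. We have $\nabla^2Z=\tau(y)-Zg$ and $|\nabla s|\le1/2$. Since $u\ge0$, the inequality $\nabla^2Z\le\nabla^2\varphi$ gives
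\[
(1-\omega)\tau(y)\le(Z+R\omega_s)g+\varphi_{ss}\nabla s\otimes\nabla s+\varphi_s\nabla^2s .
\]
Here $Z\le R$, $\omega_s\le K+1$, $\varphi_{ss}\le4KA$ and $\varphi_s\ge0$. The eigenvalue of $\nabla^2s$ along the great circle through $z$ and $y$ is $-s/4$, and the others equal $(1-2s^2)/(4s)$. The reflection maps $e_1$ to a unit tangent vector of this circle, so (i) follows. If $L\equiv0$, then $\varphi_s\le4KAs$, and all eigenvalues of $\tau(y)$ are bounded.

To finish (ii), note that $Y(y)-Y(z)=Zy+\nabla Z$. When $L\equiv0$ we have $|\nabla Z|=|\nabla\varphi|\le Cs$ with $C=K(R+2A)$. Therefore
\[
0\ge\ip{Y(y)-Y(z)}z=(1-2s^2)Z+\ip{\nabla Z}{z-y}\ge\tfrac12Z-2Cs^2 .
\]
As $\eps^2\le Z$, the proof is complete.
\end{proof}

\subsection{Two barriers}

The first barrier removes a small defect of uniform convexity in finite time.

\begin{proposition}\label{small}
Let $\sigma\le\Lambda$ on $[t_0,t_1]$ and $K\ge K_0(\Lambda)$. There is $\eps_0=\eps_0(n,\sigma,R,\Lambda,K)>0$ with the following property. If $0<\eps(t)\le\eps_0$ and $|\eps'(t)|\le\eps_0$, and if
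\[
Z<Kq(s)\psi(y,t)+\eps(t)^2
\]
holds at $t=t_0$, then it holds on $[t_0,t_1]$.
\end{proposition}

\begin{proof}
Since $Z=0$ when $z=y$, a first failure would occur at a contact point with $L\equiv0$. By Lemmas \ref{contact}(ii) and \ref{alg}(c), $\tau^*$ then lies in a fixed compact set of positive definite matrices. So there is $c>0$, independent of $\eps$, with
\[
\tau^*\ge cg,\qquad\Phi(\tau^*)-\Phi(\tau^*+e_1\otimes e_1)\ge c .
\]
Lemma \ref{alg}(b) gives $\E+a_1\ge c$, and \eqref{gap} gives $\E\ge c\tr a-(1+\alpha)\Lambda$. Together these yield $2+\tr a\le C(\E+a_1)$. From \eqref{key} and $\eps\le C_*s$ we conclude
\[
s(\E+a_1)\le\eps_0\eps(2+\tr a)\le\eps_0C_*C\,s(\E+a_1).
\]
This is impossible if $\eps_0<1/(C_*C)$.
\end{proof}

The second barrier starts from the trivial bound \eqref{trivial} and makes the defect small.

\begin{proposition}\label{large}
Assume {\rm(S3)}. Let $\Lambda=\bar\sigma(1)$ and $K_0=K_0(\Lambda)$. There is a universal $\delta>0$ such that, with $L(t)=2R\exp(-\delta b(t-1)/4)$,
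\[
Z\le2K_0\,q(s)\psi(y,t)+L(t)^2\qquad\text{for }1\le t<T_{\max}.
\]
\end{proposition}

\begin{proof}
Take \eqref{barrier} with $K=K_0$, $\eps\equiv0$ and this $L$. We claim that $Z<\varphi$ whenever $s>0$. At $t=1$ this follows from \eqref{trivial}. On a compact time interval it also holds for all small $s>0$, because $Z=O(s^2)$ by \eqref{equiv}. So a first failure would occur at a contact point. There \eqref{key} gives
\[
\frac12\Big(\E+\frac Ls\,a_1\Big)+s^2\le\delta Ls\Big((1+\alpha)\sigma-\frac b2\Big).
\]
With $C=(1+\alpha)\Lambda$, we deduce in turn
\[
\sigma\ge\frac b{2(1+\alpha)},\qquad s\le C\delta L,\qquad\E+\frac{a_1}{C\delta}\le2CR\delta .
\]
By the first inequality and Lemma \ref{contact}(i), Lemma \ref{gain} applies. It gives $\E+\xi a_1\ge c$, where $\xi$ and $c$ are universal and independent of $\delta$. For $\delta$ small this contradicts the third inequality, and the claim follows.

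It remains to note that $\varphi\le K_0q\psi+2Ls$ and $2Ls\le L^2+s^2\le L^2+K_0q\psi$.
\end{proof}

\section{Long time existence}

\begin{theorem}\label{longtime}
We have $T_{\max}=\infty$. The principal curvatures stay between two positive constants, and each derivative of $u$ is bounded on $S^n\times[0,\infty)$. If {\rm(S3)} holds, there is a universal $T$ such that all these bounds are universal on $[T,\infty)$.
\end{theorem}

\begin{proof}
By Proposition \ref{speed} and smoothness near $t=0$, we have $\sigma\le\Lambda$ on $[0,T_{\max})$ for some $\Lambda$. By \eqref{equiv} we can choose $K\ge K_0(\Lambda)$ with $Z\le Kq\psi$ at $t=0$. Apply Proposition \ref{small} with $\eps$ constant and let $\eps\to0$. This gives $Z\le Kq\psi\le2KAs^2$, hence $\tau\le KAg$, on $[0,T_{\max})$. By Lemma \ref{alg}(c), $\tau$ stays in a compact set of positive definite matrices.

On a time interval of length at most one starting at $t_0$, put $I(t)=\int_{t_0}^th$ and $v=u-I$. Then
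\[
v_t=-\Phi\big(\tau[v]+I(t)g\big).
\]
The operator is concave in $\nabla^2v$, and $|I'|\le\Lambda$. It is uniformly elliptic after the usual convex modification of $\Phi$ outside a compact set. By Theorem \ref{krylov}, $\tau$ satisfies an interior H\"older estimate, and hence so does $h$. Schauder estimates then bound all higher derivatives. If $T_{\max}$ were finite, $M_t$ would converge smoothly to a uniformly convex hypersurface, and the flow could be continued. So $T_{\max}=\infty$.

Now assume (S3). Take $\Lambda,K_0,L$ from Proposition \ref{large}, and $\eps_0$ from Proposition \ref{small} with $K=2K_0$. Choose a universal $T_1\ge1$ with $L(T_1)<\eps_0$. For any $t_0\ge T_1$, Proposition \ref{small} applies with $\eps(t)=\eps_0(t_0+1-t)$ on $[t_0,t_1]$, for every $t_1<t_0+1$. Letting $t_1\to t_0+1$, we find $Z\le2K_0q\psi$ at time $t_0+1$. Therefore
\[
\tau\le2K_0Ag\qquad\text{for all }t\ge T_1+1 .
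\]
The preceding argument now gives universal bounds for $t\ge T:=T_1+2$.
\end{proof}

\section{Convergence to a round sphere}\label{conv}

\begin{theorem}\label{exp}
Let $r_\infty$ be the radius of a ball with the same $W_j$ as $\Omega_0$. There are $\gamma,C_l>0$ such that
\[
\|u(\cdot,t)-r_\infty\|_{C^l(S^n)}\le C_l\exp(-\gamma t).
\]
If {\rm(S3)} holds, the estimate is valid for $t\ge T$ with universal constants.
\end{theorem}

\begin{proof}
On $S_e^+$ the function $(u-u^*)/(2\ip ze)$ has supremum $\lambda(e,t)$ and infimum $-\lambda(-e,t)$. Its oscillation
\[
O(e,t)=\lambda(e,t)+\lambda(-e,t)\le R
\]
is nonincreasing in $t$. We claim that
\begin{equation}\label{decay}
O(e,t_0+1)\le\theta\,O(e,t_0),
\end{equation}
where $\theta<1$ depends only on $n$, $\sigma$ and the bounds of Theorem \ref{longtime} on $[t_0,t_0+1]$.

We may assume $O(e,t_0)>0$. For $0\le t\le1$ put
\[
w(z,t)=\frac{(u-u^*)(z,t_0+t)+2\lambda(-e,t_0)\ip ze}{2\,O(e,t_0)} .
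\]
This function is odd under the reflection, and $0\le w\le\ip ze$ on $S^+_e$ by Lemma \ref{refl}(a). On the whole sphere it solves an equation $w_t=\bar a\cdot\tau[w]$. The ellipticity and all derivatives of $\bar a$ are controlled by the given bounds.

If no $\theta$ exists, there is a sequence of such functions for which the oscillation of $w/\ip ze$ at $t=1$ tends to $1$. After rotations, $e$ is fixed. By Schauder estimates a subsequence converges smoothly on compact subsets of $S^n\times(0,1]$, to a solution $w$ of an equation of the same type. All these functions vanish on $\partial S_e^+$, so the quotients $w/\ip ze$ converge uniformly at $t=1$. The limit quotient thus has infimum $0$ and supremum $1$.

Since the infimum is $0$, either $w(\cdot,1)$ has a zero in $S_e^+$, or its normal derivative vanishes at a point of $\partial S^+_e$. The strong maximum principle or Hopf's lemma gives $w(\cdot,1)\equiv0$, a contradiction. This proves \eqref{decay}.

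By the choice of origin, $\lambda(\pm e,t)\ge0$, so $|u-u^*|\le2O(e,t)$. Any two points of $S^n$ are mirror images for some $e$. Hence \eqref{decay} gives $\max u-\min u\le C\exp(-\gamma t)$. Monotonicity of $W_j$ gives $\min u\le r_\infty\le\max u$, which settles the case $l=0$. Interpolation with the bounds of Theorem \ref{longtime} gives all $l$, with $\gamma/2$ in place of $\gamma$.
\end{proof}

The Gauss maps $N(\cdot,t):M\to S^n$ move along the vector field $\tau^{-1}\nabla\sigma$, which decays exponentially with all its derivatives. So they converge to a diffeomorphism, and the embeddings $X=Y\circ N$ converge exponentially in $C^\infty$. This proves part (a) of Theorem \ref{general}.

\section{Arbitrary convex initial data}\label{weak}

\subsection{Existence and eventual regularity}

Given a convex body $\Omega_0$, take any smooth uniformly convex bodies $\Omega_0^\nu\to\Omega_0$. For large $\nu$, the previous results apply with $\rho/2$ and $2D$ in place of $\rho$ and $D$. By Propositions \ref{radii} and \ref{speed}, the support functions $u^\nu$ are uniformly bounded and uniformly Lipschitz in space, and $|u^\nu_t|\le\bar\sigma(t)$.

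Since $\bar\sigma$ is integrable near $0$, a subsequence converges locally uniformly on $S^n\times[0,\infty)$. The limit sets have inradius at least $\rho_1$, so they form a generalized solution. The same bounds show that every generalized solution is continuous in $t$, preserves $W_j$, and is a locally uniform limit of its approximations.

If (S3) holds, the universal estimates of Theorems \ref{longtime} and \ref{exp} pass to the limit along a subsequence for which the centres $p_*^\nu$ converge. The convergence is smooth for $t\ge T$, so the limit solves \eqref{scalar} there. This proves part (c).

\subsection{Uniqueness}

Two solutions have different global terms, so \eqref{linear} does not apply to their difference. We use the following substitute.

\begin{lemma}\label{compare}
Let $u,\tilde u$ be smooth solutions on $[t_0,t_1]$, with $\tilde\sigma\le\bar\sigma(t)$ and $B(p,r)\subset\widetilde\Omega_t$. Put
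\[
\eta(t)=\int_{t_0}^t(h-\tilde h),\qquad d=\max_{[t_0,t_1]}|\eta|,\qquad E_r(t)=\exp\Big(\frac{1+\alpha}r\int_{t_0}^t\bar\sigma\Big).
\]
If $|u-\tilde u|<d_0$ at time $t_0$, then on $[t_0,t_1]$
\begin{equation}\label{comp}
u-\tilde u\le\eta-d+(d+d_0)E_r(t)\,\frac{\tilde u-\ip pz}r .
\end{equation}
\end{lemma}

\begin{proof}
Take $p=0$, so that $\tilde u\ge r$. Let $\zeta=(d+d_0)E_r/r$ and $w=u-(1+\zeta)\tilde u-\eta+d$. Then $w<0$ at time $t_0$. At a first zero of $w$ we would have $w_t\ge0$ and $\tau[w]\le0$. As $\eta\le d$, the latter gives $\tau\le(1+\zeta)\tilde\tau$. Hence $\sigma\ge(1+\zeta)^{-\alpha}\tilde\sigma\ge(1-\alpha\zeta)\tilde\sigma$, and
\[
w_t=-\sigma+(1+\zeta)\tilde\sigma-\zeta\tilde h-\zeta'\tilde u<(1+\alpha)\zeta\bar\sigma-\zeta'r=0 .
\]
This contradiction shows that $w$ stays negative.
\end{proof}

\begin{proposition}\label{unique}
Let $\Omega_t,\widetilde\Omega_t$ be generalized solutions with the same initial body. If $j=0$, or if $\Omega_t$ is a smooth solution, then they coincide.
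\end{proposition}

\begin{proof}
Suppose not, and let $t_0$ be the largest time such that they agree on $[0,t_0]$. Write $\Omega=\Omega_{t_0}$. Under either hypothesis, $S_\Omega$-almost every $z$ is the normal at a regular point $x\in\partial\Omega$. The tangent cone at such a point is a half-space. So, for each $\theta<1$, the ball $B(x-cz,\theta c)$ lies in the interior of $\Omega$ when $c>0$ is small.

Enumerate the balls $B(p_i,r_i)$ with rational centre and radius which lie in the interior of $\Omega$. By the previous paragraph,
\[
\inf_i\frac{u(z,t_0)-\ip{p_i}z}{r_i}=1\qquad\text{for $S_\Omega$-almost every $z$}.
\]
By monotone convergence there is $i_0$ such that the inequality
\begin{equation}\label{average}
\int_{S^n}\Big(\min_{i\le i_0}E_{r_i}(t)\frac{\tilde u(z,t)-\ip{p_i}z}{r_i}-2\Big)\,dS_{\widetilde\Omega_t}<0
\end{equation}
holds at $t=t_0$. By continuity we can choose $t_1>t_0$ such that, on $[t_0,t_1]$, both \eqref{average} and its analogue for $\Omega_t$ hold, and the first $i_0$ balls lie in the interior of both bodies.

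Apply Lemma \ref{compare} to the approximating solutions. Their functions $\eta^\nu$ are equicontinuous by Proposition \ref{speed}, so a subsequence converges uniformly to some $\eta$. Let $d=\max|\eta|$. In the limit, \eqref{comp} holds with $d_0=0$ for each of the $i_0$ balls. It also holds with $u$ and $\tilde u$ exchanged and $\eta$ replaced by $-\eta$.

Suppose $d>0$. After such an exchange if necessary, $\eta(t)=-d$ for some $t$. At that time \eqref{comp} and \eqref{average} give $\int(u-\tilde u)\,dS_{\widetilde\Omega_t}<0$, contrary to \eqref{AF}. So $d=0$. Then \eqref{comp} gives $u\le\tilde u$ and $\tilde u\le u$ on $[t_0,t_1]$, which contradicts the choice of $t_0$.
\end{proof}

Finally, let $j=0$ and consider a convergent sequence of initial bodies whose limit is a convex body. Their generalized solutions are equicontinuous. By a diagonal argument, every subsequential limit is a generalized solution starting from the limit body. Uniqueness therefore implies continuous dependence, locally uniformly in time. This proves part (b), and completes the proofs of Theorems \ref{general} and \ref{main}.

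\begin{remark}\label{flat}\rm
Let $v$ solve \eqref{scalar} with $h\equiv0$ and the same smooth initial value as $u$, and let $I(t)=\int_0^th$. Since $\Phi$ is decreasing, $v+I$ is a subsolution of \eqref{scalar}. Hence
\[
v+I\le u\le u(\cdot,0)+I,
\]
and these inequalities pass to limits of smooth solutions. A flat side which stays at rest under the flow without global term thus gives a flat side of $\Omega_t$, displaced by $I(t)$. By \cite{AMZ} this happens for a positive time whenever $\alpha>1$. So for all the speeds $H_m^\beta$ with $\beta>1/m$, part (c) requires a positive waiting time.
\end{remark}

\end{document}
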